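# DIVERGENCE OF THE SELF-TUNING REGULATOR INSIDE ITS CLASSICAL GAIN MARGIN

Claude

*Autonomous unpublished manuscript*

**Abstract**
The self-tuning regulator of Åström and Wittenmark uses a fixed guess $\beta$ of the input gain $b$. The classical rule for this guess is $0<b/\beta<2$. We prove that the rule does not guarantee stability. For $b/\beta$ in an interval around $1.95$, the two-parameter regulator diverges with positive probability under Gaussian white noise, from every initial condition. For regulators of order three and four we find ratios near $0.54$ and $1.17$ at which there are divergent noise-free solutions and all moments of the output diverge. The same happens at every ratio above $1$ for suitable real lag structures, and at every ratio other than $1$ for complex-valued plants of high order.

**Keywords:** Self-Tuning Regulator, Least Squares, Gain Margin, Stochastic Adaptive Control.

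## 1. Introduction

The self-tuning regulator combines recursive least squares with minimum variance control. In its original form [1], the leading input coefficient $b$ is not estimated but is replaced by a constant $\beta$ chosen by the designer. The usual rule (see [2]) is that $\beta$ should have the sign of $b$ and exceed it by half in modulus at least, that is, $|\beta|>|b|/2$. In terms of $g=b/\beta$ this reads $0<g<2$, which is the small-gain condition $|1-g|<1$ on the relative gain error.

The convergence of the regulator has been studied for fifty years. The differential equation method of Ljung [10] provides a Lyapunov function when $g>1/2$, but presupposes bounded signals. Global results were obtained for stochastic gradient variants in [3], and for least squares with Gaussian noise and almost all plants in [7]. Guo and Chen [5] proved stability and optimality of the least squares regulator when the gain is known, i.e., $g=1$. Their work and [4] also cover an estimated gain kept away from zero by a safeguard. Recently, Liu [9] removed the safeguard.

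These theorems do not cover least squares with a fixed, inexact gain. To our knowledge, it has remained open whether the classical rule makes that algorithm globally stable.

The present work answers this question in the negative. Our results (Theorem 3.1 and Theorem 4.1) show that

∗ almost sure stability fails inside the interval $0<g<2$, already with two estimated parameters,

∗ noise-free stability and stability in every moment fail for a gain error below 18%, with four parameters,

∗ the last two properties have no gain margin that is valid for all real lag structures, or for complex-valued plants of all orders.

The reason is that, when signals grow fast, least squares interpolates the most recent samples. The closed loop then reduces to a rational map which does not depend on the plant. With one parameter this map gives exactly the condition $|1-g|<1$. With more parameters it has periodic orbits along which the growth accelerates.

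The paper is organized as follows. Section 2 describes the regulator, defines divergent cycles and gives examples. In Section 3 we prove that every divergent cycle destabilizes the actual regulator. Section 4 draws the consequences for the gain margin, and Section 5 contains concluding remarks. The lemmas of Section 2 are proved in the Appendix.

**Notations**

∗ $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $M^*$ is the conjugate transpose of $M$. Smoothness is always meant in the real sense.

∗ $L$ is a set of $n$ positive integers (the lags), and $m=n-1+\max L$. The standard regulator of order $n$ has $L=\{1,\dots,n\}$.

∗ For a sequence $(y_t)$, $\varphi_t$ is the row $(y_{t-l})_{l\in L}$. The matrix $\Phi_t$ has rows $\varphi_t,\dots,\varphi_{t-n+1}$, and $\psi_t=(y_t,\dots,y_{t-n+1})^T$. We write $\mathbf e=(1,0,\dots,0)^T$.

∗ For nonzero terms, $\zeta_t=y_{t-1}/y_t$ and $q_t=y_ty_{t-2}/y_{t-1}^2$. Thus $\zeta_t=\zeta_{t-1}/q_t$.

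## 2. The Regulator and its Divergent Cycles

Consider the plant

$$y_t=\varphi_t\theta+bu_{t-1}+w_t,\qquad t\ge1, \tag{2.1}$$

with $\theta\in\mathbb K^n$ and $b\ne0$. It has no zeros, so it is minimum phase. The self-tuning regulator is

$$\begin{aligned}u_{t-1}&=-\varphi_t\theta_{t-1}/\beta,\qquad R_t=R_{t-1}+\varphi_t^*\varphi_t,\\ \theta_t&=\theta_{t-1}+R_t^{-1}\varphi_t^*\,(y_t-\beta u_{t-1}-\varphi_t\theta_{t-1}).\end{aligned} \tag{2.2}$$

An initial condition consists of the past outputs, a vector $\theta_0$ and a positive definite matrix $R_0$. We assume that $g=b/\beta$ is real and positive, and put

$$\lambda=1-g,\qquad a_t=\theta-g\theta_t .$$

The closed loop is then

$$y_t=\varphi_ta_{t-1}+w_t,\qquad a_t=a_{t-1}-gR_t^{-1}\varphi_t^*y_t. \tag{2.3}$$

**Definition 2.1:** *A **divergent cycle** for $(L,g)$ is a sequence $(\eta_t)_{t\in\mathbb Z}$ of nonzero elements of $\mathbb K$ with the following properties, where $\varphi_t,\Phi_t,\psi_t,q_t$ are formed from $\eta$:*

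*(i) every $\Phi_t$ is invertible, and*

$$\eta_{t+1}=\lambda\,\varphi_{t+1}\Phi_t^{-1}\psi_t; \tag{2.4}$$

*(ii) $q_t$ is periodic with some period $N$, and $Q=q_1\cdots q_N$ satisfies $|Q|>1$.*

Equation (2.4) is invariant under $\eta_t\mapsto Cz^t\eta_t$, so it is a recursion for $q_t$. To write it, let $\kappa_t=(q_t,\dots,q_{t-m+2})$. For a vector $\kappa=(\kappa^1,\dots,\kappa^{m-1})$ with nonzero entries, define

$$\pi_0=\pi_1=1,\qquad \pi_{j+1}=\kappa^j\pi_j^2/\pi_{j-1},\qquad \Pi=(\pi_{i+l})_{0\le i<n,\ l\in L}.$$

Then $y_{t-j}=y_t\zeta_t^{\,j}\pi_j(\kappa_t)$ for $0\le j\le m$, and (2.4) becomes

$$q_{t+1}=\sum_{l\in L}\pi_{l-1}(\kappa_t)A_l(\kappa_t),\qquad A(\kappa)=\lambda\,\Pi^{-1}(\pi_0,\dots,\pi_{n-1})^T. \tag{2.5}$$

This defines a rational map $\kappa_{t+1}=T(\kappa_t)$.

**Definition 2.2:** *A divergent cycle is **attracting** if the Jacobian matrix of $T^N$ at $\kappa_0$ has spectral radius less than one.*

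**Example 2.3:** For $L=\{1\}$, (2.5) reads $q_t\equiv1-g$. Divergent cycles exist exactly when $|1-g|>1$, in agreement with the classical rule. For $L=\{1,2\}$, it reads

$$q_{t+1}=(g-1)\left[\frac{(1-1/q_t)^2}{1-q_{t-1}}-1\right]. \tag{2.6}$$

◁

From now on $n\ge2$. The next three lemmas provide divergent cycles with $0<g<2$.

**Lemma 2.4:** *Let $\mathbb K=\mathbb R$ and $L=\{1,2\}$. There is an attracting divergent cycle of period five for every $g$ in an open interval containing $1.95$.*

**Lemma 2.5:** *Let $\mathbb K=\mathbb R$. There is a divergent cycle for $L=\{1,2,3\}$ and some $g\in(0.54,0.55)$. There is one for $L=\{1,2,3,4\}$ and some $g\in(1.16,1.18)$.*

**Lemma 2.6:** *A divergent cycle exists in each of the following cases:*

*(a) $\mathbb K=\mathbb R$, $L=\{1,3,\dots,2n-1\}$ and $g>1+1/(2^n-1)$;*

*(b) $\mathbb K=\mathbb C$, $g\ne1$ and $L=\{1,\dots,n\}$, with $n$ sufficiently large (depending on $g$).*

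## 3. A Divergence Theorem

Our stochastic statements use the following hypothesis, which holds for nondegenerate Gaussian white noise.

**(H)** *The $w_t$ are independent and identically distributed, with a density on $\mathbb K$ that is bounded away from zero on bounded sets, and $\mathbb E\log(1+|w_1|)<\infty$.*

**Theorem 3.1:** *Suppose that $(L,g)$ has a divergent cycle, and let $0<c<\log|Q|/(2N)$. Then the following hold for every plant (2.1) and every initial condition of the regulator (2.2) with $\beta=b/g$.*

*(i) There is a disturbance with finitely many nonzero terms for which $|y_t|\ge e^{ct^2}$ for all large $t$.*

*(ii) Under (H), there is $C>0$ such that, for all large $t$,*

$$\mathbb P\big(|y_t|\ge e^{ct^2}\big)\ge\exp(-Ct^{3/2}).$$

*In particular, $\mathbb E|y_t|^p\to\infty$ for every $p>0$.*

*(iii) Under (H), if the cycle is attracting, then*

$$\mathbb P\big(|y_t|\ge e^{ct^2}\text{ for all large }t\big)>0.$$

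**Remark 3.2:**

(a) In (i), the state reached when the disturbance ends is an initial condition of a divergent noise-free solution.

(b) The plant may be open-loop stable, even with $\theta=0$. The regulator may also start from the optimal feedback $\theta_0=\theta/g$.

(c) The probability in (iii) may be very small. We prove only that it is positive.

**Proof of Theorem 3.1:** There are five steps. In Step 1 we find coordinates in which the closed loop is smooth at infinity and the cycle is a periodic orbit. In Step 2 we steer the closed loop towards this orbit. Steps 3–5 prove (i)–(iii).

<u>Step 1:</u> Suppose that $t\ge n$ and that $y_t,\dots,y_{t-m}$ are nonzero. Let $D_t=\operatorname{diag}(\zeta_t^{\,l})_{l\in L}$, and define

$$\alpha_t=D_ta_t,\qquad S_t=|y_t\zeta_t^{n-1}|^{-2}(D_t^*)^{-1}R_{t-n}D_t^{-1},$$

$$X_t=(\kappa_t,\zeta_t,S_t,\alpha_t),\qquad \omega_{t+1}=\zeta_tw_{t+1}/y_t.$$

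We have $\Phi_t=y_t\operatorname{diag}(\zeta_t^{\,i})_{0\le i<n}\,\Pi\, D_t$ and $R_t=\Phi_t^*\Phi_t+R_{t-n}$. Hence

$$R_t=|y_t|^2D_t^*\big(\Pi^*Z\Pi+|\zeta_t|^{2n-2}S_t\big)D_t,\qquad Z=\operatorname{diag}(|\zeta_t|^{2i})_{0\le i<n}.$$

Since $\varphi_t^*=\bar y_tD_t^*\Pi^*Z\mathbf e$, it follows that $D_tR_t^{-1}\varphi_t^*y_t=k(\kappa_t,\zeta_t,S_t)$ whenever $\Pi$ is invertible, where

$$k(\kappa,\zeta,S)=\big(I+\Pi^{-1}E(\Pi^*)^{-1}S\big)^{-1}\Pi^{-1}\mathbf e,\qquad E=\operatorname{diag}(|\zeta|^{2(n-1-i)})_{0\le i<n}.$$

Let $\rho_t$ be the last row of $\Pi(\kappa_t)$, and let $G=\operatorname{diag}(q_{t+1}^{\,l})_{l\in L}$. Then (2.3) and the recursion for $R_t$ give

$$\begin{aligned}
q_{t+1}&=\textstyle\sum_{l\in L}\pi_{l-1}(\kappa_t)\,\alpha_{t,l}+\omega_{t+1},\\
\zeta_{t+1}&=\zeta_t/q_{t+1},\\
S_{t+1}&=|\zeta_t|^2|q_{t+1}|^{2n-4}\,G^*(S_t+\rho_t^*\rho_t)G,\\
\alpha_{t+1}&=G^{-1}\alpha_t-g\,k(\kappa_{t+1},\zeta_{t+1},S_{t+1}).
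\end{aligned} \tag{3.1}$$

We write this as $X_{t+1}=F(X_t,\omega_{t+1})$, with $S$ ranging over the Hermitian matrices. Let $\bar q_t,\bar\kappa_t$ belong to the cycle, and put

$$\bar X_t=(\bar\kappa_t,0,0,A(\bar\kappa_t)).$$

The map $F$ is smooth near each $(\bar X_t,0)$.

The set $\{\zeta=0,\ S=0\}$ is invariant. On this set, and for $\omega=0$, (3.1) is the scaled form of the recursion

$$y_{t+1}=\varphi_{t+1}a_t,\qquad a_{t+1}=a_t-g\,\Phi_{t+1}^{-1}\mathbf e\,y_{t+1}.$$

This recursion gives $\varphi_{t+1}a_{t+1}=\lambda y_{t+1}$, and $\varphi_{t+1-i}a_{t+1}=\varphi_{t+1-i}a_t$ for $1\le i<n$. Therefore the relation $\Phi_ta_t=\lambda\psi_t$, i.e., $\alpha=A(\kappa)$, is preserved, and it always holds after $n$ steps. When it holds, $\kappa$ evolves by $T$. In particular, $\bar X_t$ is an $N$-periodic orbit of $F(\cdot,0)$.

<u>Step 2:</u> Choose $w_t=\eta_t-\varphi_ta_{t-1}$, so that $y_t=\eta_t$ for all $t\ge1$. For large $t$ we then have $\kappa_t=\bar\kappa_t$ and $\zeta_{t+N}=\zeta_t/Q$, so $\zeta_t\to0$.

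By (3.1), $\|S_{t+1}\|\le C|\zeta_t|^2(\|S_t\|+1)$, so $S_t\to0$. It follows that

$$\alpha_{t+1}-A(\bar\kappa_{t+1})=G^{-1}\big(\alpha_t-A(\bar\kappa_t)\big)+o(1).$$

The product of the matrices $G^{-1}$ over a period is $\operatorname{diag}(Q^{-l})$, which is a contraction. Hence

$$X_t-\bar X_t\to0. \tag{3.2}$$

Now linearize $N$ steps of (3.1) at $\bar X_0$, obtaining $\delta X^+=\mathcal A\,\delta X+\mathcal B\,\delta\omega$. Under the feedback that imposes $q_{t+1}=\bar q_{t+1}$, the linearization is block triangular. Its blocks for $\kappa$ and $S$ are nilpotent, and its blocks for $\zeta$ and $\alpha$ are $Q^{-1}$ and $\operatorname{diag}(Q^{-l})$. Thus the pair $(\mathcal A,\mathcal B)$ is stabilizable.

<u>Step 3:</u> Let $E^s$ be the spectral subspace of $\mathcal A$ for the eigenvalues of modulus less than one. We use the local stable manifold theorem ([6], Theorem 5.1), which requires neither invertibility nor hyperbolicity. It gives a $C^1$ manifold $W$ through $\bar X_0$, tangent to $E^s$, whose points converge to $\bar X_0$ under the $N$-step map with $\omega=0$.

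By stabilizability, $E^s$ and the reachable subspace of $(\mathcal A,\mathcal B)$ span the state space. Hence the map from the inputs over sufficiently many periods to the final state is transversal to $W$, at the initial state $\bar X_0$ and the zero input. By the implicit function theorem, every state near $\bar X_0$ can be steered into $W$ by finitely many small inputs.

Apply the disturbance of Step 2 up to a large multiple of $N$. Then steer into $W$, and afterwards set $w_t=0$. The numbers $q_t$ remain nonzero, hence so do $\zeta_t$ and $y_t$, and the inputs $\omega$ correspond to actual disturbances.

Denote this disturbance by $w^\circ$ and its solution by $y^\circ,X^\circ$. We have $X_t^\circ-\bar X_t\to0$. Thus $\zeta^\circ_{t+N}/\zeta^\circ_t\to1/Q$, and

$$\log|y^\circ_t|=\Big(\frac{\log|Q|}{2N}+o(1)\Big)t^2.$$

This proves (i).

<u>Step 4:</u> Fix $c_1$ with $c<c_1<\log|Q|/(2N)$. Choose $\delta>0$ so small that, within distance $2\delta$ of the orbit $\bar X_t$ and for $|\omega|\le\delta$:

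∗ $F$ is Lipschitz, with a constant $\Lambda\ge2$;

∗ $|\zeta|\le1/2$;

∗ every product of $N$ consecutive numbers $|q_t|$ is at least $e^{2Nc_2}$, for a fixed $c_2>c_1$.

As long as a solution stays in this neighbourhood after a time $t_1$, it satisfies

$$|y_j|\ge C^{-1}e^{c_1j^2}, \tag{3.3}$$

where $C$ depends only on $t_1$ and on a lower bound for $|y_{t_1}|$.

Take $t_1$ such that $w_j^\circ=0$ and $|X^\circ_j-\bar X_j|<\delta$ for $j\ge t_1$. For large $t$, let $J=O(\sqrt t)$ be the least integer with $e^{-c_1J^2}\le\Lambda^{-2t}$. Consider the event

$$|w_j-w_j^\circ|\le\Lambda^{-2t}\quad(1\le j\le J),\qquad |w_j|\le1\quad(J<j\le t).$$

By (H), its probability is at least $\exp(-Ct^{3/2})$.

On this event, $X_{t_1}$ and $y_{t_1}$ are within $C\Lambda^{-2t}$ of $X^\circ_{t_1}$ and $y^\circ_{t_1}$, because they depend smoothly on $w_1,\dots,w_{t_1}$. While the solution stays in the neighbourhood, (3.3) gives $|\omega_{j+1}|\le C\Lambda^{-2t}$. Induction on $j$ yields

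$$|X_j-X_j^\circ|\le Cj\Lambda^{j-2t}<\delta,\qquad t_1\le j\le t.$$

Hence (3.3) holds at $j=t$, which proves (ii).

<u>Step 5:</u> The matrix $\mathcal A$ acts on $\delta\zeta$ by $Q^{-1}$, and the $S$-component of its image is zero. By Step 1, its nonzero eigenvalues on $\{\delta\zeta=0,\ \delta S=0\}$ are eigenvalues of the Jacobian matrix of $T^N$. If the cycle is attracting, $\mathcal A$ therefore has spectral radius less than one.

Consequently there is $\delta'\in(0,\delta)$ with the following property. A solution that starts within $\delta'$ of $\bar X_0$, and has $|\omega_t|\le\delta'$, stays within $2\delta$ of $\bar X_t$.

By (3.2), there are a multiple $t_0$ of $N$ and a nonempty open set of values $(w_1,\dots,w_{t_0})$ for which

$$|X_{t_0}-\bar X_0|<\delta',\qquad |y_{t_0}|>1/\delta'.$$

By (H), this set has positive probability. So does the independent event that $|w_{t_0+j}|\le2^j$ for all $j\ge1$.

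On the intersection of the two events, induction gives $|y_{t_0+j}|\ge2^j|y_{t_0}|$ and $|\omega_{t_0+j}|\le\delta'$. Thus the solution stays in the neighbourhood forever, and (3.3) proves (iii). ◁

## 4. Application to the Gain Margin

Combining Theorem 3.1 with Lemmas 2.4–2.6 gives the following result.

**Theorem 4.1:** *Consider any plant (2.1) with the regulator (2.2), any initial condition, and noise satisfying (H).*

*(a) For the real regulator of order two, and every $b/\beta$ in an open interval containing $1.95$, the output tends to infinity with positive probability.*

*(b) In each of the following cases, $\mathbb E|y_t|^p\to\infty$ for every $p>0$, and some disturbance of finite duration makes the output tend to infinity:*

∗ *the real regulator of order three, for some $b/\beta\in(0.54,0.55)$;*

∗ *the real regulator of order four, for some $b/\beta\in(1.16,1.18)$;*

∗ *the real regulator with lags $1,3,\dots,2n-1$, for every $b/\beta>1+1/(2^n-1)$;*

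∗ *the complex regulator of sufficiently large order, for any given positive $b/\beta\ne1$.*

**Example 4.2:** Consider the plant $y_t=1.95\,u_{t-1}+w_t$ with standard Gaussian noise, and the regulator of order two with $\beta=1$, $\theta_0=0$ and $R_0=I$. The ratio $b/\beta$ satisfies both the classical rule and the condition $g>1/2$. The initial feedback is optimal.

The cycle of Lemma 2.4 has $N=5$ and $|Q|>4$. Hence, with positive probability, $|y_t|\ge\exp(0.13\,t^2)$ for all large $t$. In contrast, the regulator with $\beta=1.95$ is almost surely stable and optimal [5]. ◁

## 5. Conclusions

The condition $0<b/\beta<2$ does not guarantee stability of the self-tuning regulator. It fails almost surely, in moments, and in the noise-free case. All these failures come from periodic orbits of the interpolation map (2.5).

Some questions remain open. Divergence with positive probability has been proved only for ratios near $1.95$. For orders three and four we have obtained particular ratios, not intervals. Finally, we have not decided whether real regulators with all the lags $1,\dots,n$ can diverge at ratios arbitrarily close to $1$.

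## Appendix

**Proof of Lemma 2.4:** Let $g=1.95$, and write (2.6) as $q_j=h(q_{j-2},q_{j-1})$. The partial derivatives of $h$ are

$$h_x(x,y)=0.95\,\frac{(1-1/y)^2}{(1-x)^2},\qquad h_y(x,y)=1.9\,\frac{y-1}{y^3(1-x)}.$$

Use the norm $\max\{|x|/2,|y|\}$. Let $B$ be the closed ball of radius $10^{-4}$ centred at $(q_0,q_1)=(-1.7905,\,0.5809)$. The second column of the following table is the orbit of the centre, rounded to six decimals.

| $j$ | $q_j$ | radius $r_j$ | $h_x(q_{j-2},q_{j-1})$ | $h_y(q_{j-2},q_{j-1})$ |
|---|---|---|---|---|
| 0 | −1.790500 | 0.00020 | | |
| 1 | 0.580900 | 0.00010 | | |
| 2 | −0.772796 | 0.00017 | 0.06350 | −1.456 |
| 3 | 10.978722 | 0.00600 | 28.46 | 17.41 |
| 4 | −0.507298 | 0.00010 | 0.2497 | 0.008082 |
| 5 | −1.790466 | 0.00080 | 0.08423 | −2.198 |
| 6 | 0.580896 | 0.00060 | 1.016 | 0.6128 |

Consider the rectangle with centre $(q_{j-2},q_{j-1})$ and radii $r_{j-2},r_{j-1}$. The formulas for $h_x,h_y$ show that on it both derivatives are within 0.3% of the values in row $j$. These values satisfy

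$$1.003\,\big(|h_x|r_{j-2}+|h_y|r_{j-1}\big)\le r_j.$$

By the mean value theorem and induction, the $j$-th term of every orbit starting in $B$ is within $r_j$ of $q_j$. In particular, it differs from $0$ and $1$, so $T$ is defined along the orbit.

Apply the chain rule to the map $(q_0,q_1)\mapsto(q_5,q_6)$. With the tabulated derivatives, and then with their absolute values, we obtain to the digits shown

$$\begin{pmatrix}0.039&1.006\\0.049&0.273\end{pmatrix},\qquad \begin{pmatrix}0.148&6.29\\0.116&4.66\end{pmatrix}.$$

On $B$, the true Jacobian matrix differs entrywise from the first matrix by at most $1.003^5-1<0.016$ times the second. Its entries are therefore bounded in modulus by those of

$$\begin{pmatrix}0.05&1.11\\0.06&0.35\end{pmatrix},$$

and its operator norm is at most $0.61$.

The map moves the centre of $B$ by less than $2\cdot10^{-5}$. Hence it is a contraction of $B$ into its interior. Its fixed point gives an attracting orbit of period five, and the table shows that $|Q|>4$. All these properties persist for $g$ near $1.95$. ◁

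**Proof of Lemma 2.5:** Put

$$H_k(t)=(\eta_{t-i-j})_{0\le i,j<k},\qquad e_k(t)=v^TH_k(t-2)^{-1}v,\quad v=(\eta_{t-1},\dots,\eta_{t-k})^T.$$

For $L=\{1,\dots,n\}$, equation (2.4) reads

$$\eta_t=\lambda e_n(t). \tag{A1}$$

Let $N=2n-1$ and $r=1-1/\lambda$. We look for cycles with $Q=1/\varepsilon$, where $\varepsilon>0$ is small.

The $N$ unknowns are $\lambda,x_{-1},x_0,x_3,\dots,x_{N-2},x_N$. Set

$$x_1=x_2=1,\qquad \gamma=x_N/x_0,\qquad x_{N-1}=\gamma\varepsilon x_{-1}.$$

Define $\eta_t=x_t$ for $-1\le t\le N$, and extend by $\eta_{t+N}=\gamma\varepsilon^{-t}\eta_t$. Then $q_t$ is $N$-periodic with $Q=1/\varepsilon$. By the invariance of (A1), it suffices to solve (A1) for $2\le t\le N+1$.

<u>The limit equations.</u> A bar will denote a quantity formed from $x_{-1},\dots,x_N$ with $x_{N-1}=0$. We write $\bar e_k(2k;\xi)$ when, in addition, $x_0$ is replaced by $\xi$. Put $\nu_j=1-\bar e_j(N)/x_N$, so that $\nu_1=1$.

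We work near points that satisfy the following condition.

**(D)** The unknowns are nonzero, $\lambda\ne1$, and these matrices are invertible:

∗ $\bar H_k(N-1)$ for $2\le k<n$;

∗ $\bar H_k(N-2)$ for $1\le k\le n$;

∗ $\bar H_k(2k-1)$ for $1\le k<n$;

∗ $\bar H_k(2k-2)$, with $x_0$ replaced by $\nu_{n-k}x_0$, for $1\le k<n$.

For $2\le t\le N-1$, the number $\eta_t-e_n(t)$ is the Schur complement belonging to the index $t/2$ in the matrix

$$(\eta_{i+j}),\qquad i,j\in\{t/2,\ t/2-1,\ \dots,\ t/2-n\}.$$

Multiply row $i$ and column $i$ by $\varepsilon^{-i}$ for each $i<0$. This does not change the Schur complement. The entries with $i,j\ge0$ remain $x_{i+j}$, and those with $i,j\le0$ become $x_{N+i+j}/\gamma$. All other entries tend to zero as $\varepsilon\to0$.

For $t=2k+1$, the limit matrix is block diagonal, and $e_n(t)\to\bar e_k(t)$. For $t=2k$, its two blocks share the index $0$. Eliminating the negative indices replaces $x_0$ by $\nu_{n-k}x_0$, so $e_n(t)\to\bar e_k(t;\nu_{n-k}x_0)$.

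It remains to treat $t=N$ and $t=N+1$. Put

$$\Delta=\eta_{N-1}-e_{n-1}(N-1),\qquad M=H_{n-1}(N-3),$$

$$u=(\eta_{N-2},\dots,\eta_{N-n})^T,\qquad v=(\eta_{N-1},\dots,\eta_{N-n+1})^T,\qquad f=x_N-u^TM^{-1}v.$$

The Desnanot–Jacobi identity and block elimination give

$$\begin{aligned}e_n(N)&=e_{n-1}(N)+\frac{\Delta^2(\det M)^2}{\det H_n(N-2)\,\det H_{n-1}(N-2)},\\ e_n(N+1)&=v^TM^{-1}v+\frac{f^2}{\Delta}.\end{aligned} \tag{A2}$$

The only unbounded entry of $H_n(N-3)$ is the corner entry $\eta_{-2}=\varepsilon^{-2}x_{N-2}/\gamma$. Hence $e_n(N-1)-e_{n-1}(N-1)=O(\varepsilon^2)$.

When (A1) holds at $t=N-1$, the number $\Delta$ equals

$$r\eta_{N-1}+e_n(N-1)-e_{n-1}(N-1)=\varepsilon\big(r\gamma x_{-1}+O(\varepsilon)\big).$$

Substitute this expression for $\Delta$ in (A2), and multiply the equation for $t=N+1$ by $\varepsilon$. The resulting system is equivalent to (A1). Locally uniformly under (D), it converges to

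$$\begin{aligned}
x_{2k+1}&=\lambda\,\bar e_k(2k+1), &&1\le k<n,\\
x_{2k}&=\lambda\,\bar e_k(2k;\nu_{n-k}x_0), &&1\le k<n,\\
\gamma&=\lambda\bar f^{\,2}/(r\gamma x_{-1}),
\end{aligned} \tag{A3}$$

with $x_{N-1}=0$. The same calculation shows that all matrices $H_n(t)$ are invertible for small $\varepsilon$; in particular $\det H_n(N-1)=\Delta\det M\ne0$.

It therefore suffices to find an isolated compact set of solutions of (A3) that satisfies (D) and has nonzero Brouwer degree.

<u>Reduction.</u> The equation for $x_N$ says that $\nu_{n-1}=r$. The equations for $x_2$ and $x_3$ then give

$$x_0=-\lambda^2/g,\qquad x_3=\lambda.$$

The equation for $x_{N-1}$ says that $\bar e_{n-1}(N-1)=0$. At a solution, it follows that $\bar H_{n-1}(N-2)M^{-1}u=v$. Thus $\bar f=x_N-\bar e_{n-1}(N)=rx_N$, and the last equation gives $x_{-1}=-gx_0^2$.

Below we reduce (A3) to a system of degree $\pm1$ on an interval or a rectangle. Its zero set is semialgebraic, so one of its finitely many components has nonzero degree. Each eliminated unknown is obtained from an equation with nonzero derivative in that unknown. Near a component, such an elimination preserves the degree up to sign.

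<u>The case $n=3$.</u> Here $x_5=-\lambda^4/g$, and the remaining equation is

$$\bar e_2(4)=\lambda^2-\frac{g^3}{g+\lambda^2}=0.$$

The left side is negative at $\lambda=0.45$ and positive at $\lambda=0.46$. The determinants in (D) are

$$1,\quad \lambda,\quad -g,\quad -\lambda^2,\quad x_0-1,\quad \lambda^4+2x_0-1-\lambda x_0^2.$$

None of them vanishes on this interval.

<u>The case $n=4$.</u> Write $\mu=-\lambda$, so that $g=1+\mu$. Introduce $\nu=\nu_2$ as an additional unknown, with

$$(\mu,\nu)\in[0.16,0.18]\times[0.9,1].$$

The equations for $x_4,x_5,x_7$ give

$$x_4=\mu\Big(\frac{g^2}{1-\nu x_0}-\mu^2\Big),\qquad x_5=\frac\mu g\,(x_4^2+2\mu x_4-\mu^3),$$

$$x_7=-\frac{\mu^2}{g^2x_5}\big(x_4^4+3\mu x_4^2x_5+2x_4x_5^2+\mu^2x_5^2-x_5^3\big).$$

On the rectangle, $0.206\le x_4\le0.239$ and $0<x_5/x_4<0.092$. Two equations remain.

The first is $\bar e_3(6)=0$. Multiplied by $\det\bar H_3(4)$, it becomes $U=0$, where

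$$\begin{aligned}U={}&\mu^2(x_4-\mu^2)+2\mu x_4(\mu+x_4)+2\mu gx_5+2x_4x_5(1+\mu x_0)\\&-x_4^2(1-x_0x_4)-x_5^2(1-x_0).\end{aligned}$$

For all $\nu\in[0.9,1]$ we have the following bounds.

| $\mu$ | $x_4$ | $x_5$ | $U$ |
|---|---|---|---|
| 0.16 | [0.2065, 0.2071] | [0.0144, 0.0145] | $<-0.002$ |
| 0.18 | [0.2381, 0.2388] | [0.0208, 0.0210] | $>0.003$ |

The second equation is $\nu-1+\bar e_2(7)/x_7=0$, where $\bar e_2(7)=-x_5^3/(x_4^2+\mu x_5)$. On the rectangle,

$$0<\frac{\bar e_2(7)}{x_7}<\frac{g^2x_5^4}{\mu^2x_4^6}<0.09.$$

Its left side is thus negative for $\nu=0.9$ and positive for $\nu=1$. By these boundary signs, the two equations have degree $\pm1$ on the rectangle.

Finally we check (D). Apart from $1,\ \lambda,\ -g,\ x_5$ and $\nu x_0-1$, the determinants are

$$\begin{aligned}
\det\bar H_2(6)&=-x_5^2, & \det\bar H_3(6)&=-x_4^3-2\mu x_4x_5-x_5^2,\\
\det\bar H_2(5)&=-x_4^2-\mu x_5, & \det\bar H_3(5)&=-g^2x_5/\mu,\\
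\det\bar H_3(4)&=x_0(x_4-\mu^2)-1-2\mu-x_4,
\end{aligned}$$

which are all negative, and

$$\begin{aligned}\det\bar H_4(5)={}&g+\mu^2(1+\mu x_{-1})+x_4^2(x_0^2-x_{-1})+2\mu(1+\mu x_0)+2x_4(1-x_0)\\&+2\mu x_4(x_0-x_{-1})+x_5(2x_0-1+\mu x_0^2-gx_{-1}).\end{aligned}$$

The last expression exceeds $1$, since $-0.03<x_0<0$ and $-0.001<x_{-1}<0$. The proof is complete. ◁

**Proof of Lemma 2.6:** Take $\eta_t=s^{-t(t-1)/2}$ with $0<|s|<1$, so that $q_t\equiv1/s$. Consider the matrix

$$(\eta_{t-i-l}),\qquad 0\le i\le n,\quad l\in\{0\}\cup L.$$

After scaling its rows and columns, it is the Vandermonde matrix $(s^{-il})$. Hence $\Phi_{t-1}$ is invertible, and the quotient of the two Vandermonde determinants gives

$$1-\frac{\varphi_t\Phi_{t-1}^{-1}\psi_{t-1}}{\eta_t}=\prod_{l\in L}(1-s^l).$$

Thus $\eta$ is a divergent cycle if

$$\prod_{l\in L}(1-s^l)=r,\qquad r=\frac{g}{g-1}. \tag{A4}$$

(a) As $s$ decreases from $0$ to $-1$, the product in (A4) increases from $1$ to $2^n$. The assumption on $g$ says that $1<r<2^n$.

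(b) Let $V(s)=\prod_{k=1}^n(1-s^k)$, a polynomial of degree $d=n(n+1)/2$. On the unit circle,

$$V(e^{i\vartheta})=(-i)^ne^{id\vartheta/2}\prod_{k=1}^n2\sin(k\vartheta/2).$$

The last product equals $2\sqrt n$ at $\vartheta=\pi/n$. For $n>7$ and $\vartheta\in[\pi/n-4\pi/d,\ \pi/n]$, concavity of the sine shows that it is at least

$$2\sqrt n\,\Big(1-\frac8{n+1}\Big)^n,$$

which tends to infinity. On this interval the argument of $V$ makes a full turn. For large $n$ there is therefore a point $s_0$, with $|s_0|=1$, at which $V(s_0)/r$ is real and greater than $1$.

We now use the logarithmic derivative, as in [8]. All zeros of $V$ lie on the unit circle, so $\operatorname{Re}\big(s_0V'(s_0)/V(s_0)\big)=d/2$. Consequently,

$$\operatorname{Re}\frac{s_0V'(s_0)}{V(s_0)-r}=\frac d2\cdot\frac{V(s_0)}{V(s_0)-r}>\frac d2.$$

The left side is the sum of $\operatorname{Re}\big(s_0/(s_0-s_j)\big)$ over the $d$ zeros $s_j$ of $V-r$. A zero with $|s_j|\ge1$ contributes at most $1/2$. Hence some zero satisfies $|s_j|<1$. It is nonzero because $r\ne1=V(0)$, and it solves (A4). ◁
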